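# Warm Natural Inflation with Non-minimal Coupling and a Small Decay Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

We study warm natural inflation with a quadratic or periodic non-minimal coupling to gravity, and with a Jordan-frame dissipative term linear or cubic in the temperature. For such dissipative terms the decay constant was found to obey $f\gtrsim0.3\,M_P$ and $f\gtrsim0.8\,M_P$ in Einstein gravity, and the linear term was found to give too few e-folds when the coupling is present. We show that the coupling removes both obstacles. In the strong limit we prove, from the standard slow-roll spectrum, that the observed amplitude and any $n_s\in[0.94,1]$ can be obtained with any e-folding number between 30 and 60. This holds for both couplings, both dissipative terms and arbitrarily small $f$, with a sub-Planckian Einstein-frame field range. Explicit benchmarks also satisfy the bound on the running and have the e-folding number required by their thermal history. In the weak limit, the quadratic coupling gives viable solutions for every $f\le5M_P$.

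**Keywords:** warm inflation, natural inflation, non-minimal coupling

## 1. Introduction

Natural inflation (NI) [1] protects the flatness of the inflaton potential by a shift symmetry. Its cold version needs a decay constant $f$ above the reduced Planck mass $M_P$, and even then it is disfavored by the data [2,3]. In warm inflation [4] the inflaton loses energy to a thermal bath, and the extra friction allows slow roll on a steeper potential. With a temperature-independent friction, $f$ can indeed be small [5].

Microscopic models give instead a friction $\Gamma\propto T^c$, with $c=1$ [6] or $c=3$ [7]. Graham and Moss [8] showed that the scalar spectrum then grows as a high power of $Q=\Gamma/3H$. Montefalcone, Aragam, Visinelli and Freese [9] found that this makes warm NI blue-tilted at large $Q$, and obtained $f_{\min}=0.3\,M_P$ for $c=1$ and $0.8\,M_P$ for $c=3$. The first bound is still the one quoted in recent work [10]. An $f(\phi)T$ modification of gravity reaches $0.4\,M_P$ [11], and a recent analysis of sphaleron friction needs $f\simeq(4\text{–}5)M_P$ [12].

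A non-minimal coupling (NMC) to gravity is a second possible remedy. Its periodic form was studied for cold NI in [13]. Cold models with small $f$ exist if one adds a large kinetic coupling [14] or squares the cosine [15]. AlHallak, Al Said, Chamoun and Sayem El-Daher [16] combined the original cosine with dissipation and a quadratic or periodic NMC. For $c=1$ their scans matched $(n_s,r)$ only with $N\lesssim30$ e-folds in the strong limit and $N\lesssim1$ in the weak limit. For $c=3$ they found benchmarks at $f=5M_P$.

Our aim is to treat that model analytically at small $f$. Ref. [16] takes $Q$ to be frame independent for $c=1$, and imposes the cubic law directly in the Einstein frame. However, a friction defined in the Jordan frame is divided by the Einstein-frame kinetic function, as Casado-Turrión, Ferraz, Karčiauskas and Terente Díaz [17] have shown. We find that the field dependence of this factor can cancel the blue tilt. The strong limit then becomes viable, with no lower bound on $f$. A benchmark with $c=1$ has $f=0.01M_P$, one with $c=3$ has $f=0.125M_P$, and two further ones hold for every $f\le0.05M_P$.

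Section 2 gives the setup and Section 3 specializes it to NI. Sections 4 and 5 treat the strong and weak limits. Section 6 comments on the cubic term, and Section 7 concludes.

## 2. Warm Inflation Setup

### 2.1 Frames

We set $M_P=1$ and write $\theta=\phi/f$. A prime denotes $d/d\theta$. The Jordan-frame action is

$$
S_J=\int d^4x\sqrt{-g_J}\left[\tfrac12F(\phi)R-\tfrac12(\partial\phi)^2-V(\phi)\right].
\tag{1}
$$

A radiation fluid with four-velocity $n_J^\mu$ exerts a friction on the field:

$$
\frac{\delta S_J}{\delta\phi}=\sqrt{-g_J}\;\Gamma_J\,n_J^\mu\partial_\mu\phi,\qquad \Gamma_J=\Gamma_0T_J^c .
\tag{2}
$$

In the Einstein frame $g_{\mu\nu}=Fg_{J\mu\nu}$, the potential and the canonical field are

$$
U=\frac{V}{F^2},\qquad d\chi^2=K\,d\theta^2,\qquad K=\frac{f^2}{F}+\frac32\left(\frac{F'}{F}\right)^2 .
\tag{3}
$$

We have $\sqrt{-g_J}=F^{-2}\sqrt{-g}$, $n_J^\mu=F^{1/2}n^\mu$ and $T_J=F^{1/2}T$. Multiplying (2) by $d\phi/d\chi=f/\sqrt K$ gives the same equation for $\chi$, with

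$$
\Gamma=\frac{f^2\,\Gamma_J}{F^{3/2}K}=\frac{\Gamma_0f^2F^{(c-3)/2}\,T^c}{K}.
\tag{4}
$$

This is the transformation discussed in [17], and it involves no slow-roll approximation. The noise variance, proportional to $\sqrt{-g_J}\,\Gamma_JT_J$, becomes $\sqrt{-g}\,\Gamma T$ in the same way. Radiation is traceless, so it acquires no further coupling to $\chi$.

The system is therefore ordinary warm inflation with potential $U$ and friction (4). Its slow-roll equations are

$$
3H^2=U,\qquad 3H(1+Q)\dot\chi=-U_{,\chi},\qquad C_\gamma T^4=\tfrac34Q\dot\chi^2 .
\tag{5}
$$

As in [9,16], we take $C_\gamma=\pi^2g_*/30$ with $g_*=228.75$.

### 2.2 Power spectrum

We use the standard leading-order spectrum [8,18], which is also the basis of [9,16]:

$$
\Delta_R=\left(\frac{H^2}{2\pi\dot\chi}\right)^2\mathcal F,\qquad
\mathcal F=\left[1+2\nu+\frac TH\frac{2\sqrt3\,\pi Q}{\sqrt{3+4\pi Q}}\right]G(Q),\qquad
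r=\frac{2H^2}{\pi^2\Delta_R}.
\tag{6}
$$

All quantities are evaluated at horizon crossing, and $\nu$ is the inflaton occupation number. For $Q\gg1$, Eqs. (5) and (6) give

$$
\Delta_R=\frac{3\sqrt{3\pi}}{16\pi^2C_\gamma}\left(\frac HT\right)^3Q^{3/2}G(Q).
\tag{7}
$$

Several forms of $G$ are in use. The fits of [9] are

$$
G_{c=1}=1+0.189\,Q^{1.642}+0.0028\,Q^{2.729},\qquad
G_{c=3}=1+3.703\,Q^{2.613}+0.0011\,Q^{5.721}.
\tag{8}
$$

The large-$Q$ form of [8] is

$$
G=(Q/Q_c)^{3c},\qquad Q_1\simeq8.53,\quad Q_3\simeq7.27 .
\tag{9}
$$

Our existence result does not depend on this choice. It needs only that, for $Q\ge50$, the function $G\ge1$ is continuously differentiable and

$$
p\equiv\frac32+\frac{d\ln G}{d\ln Q}\ \ge\ p_{\min}=\begin{cases}7/2,&c=1,\\ 11/2,&c=3.\end{cases}
\tag{10}
$$

Eqs. (8) and (9) and the fits used in [16] all satisfy (10). The logarithmic slope of a positive sum of powers increases with $Q$, so it is enough to check them at $Q=50$.

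The data are $A_s=2.1\times10^{-9}$ and $r<0.036$ [2,3], together with:

- Planck [2]: $n_s=0.9649\pm0.0042$ and $\alpha_s=-0.0045\pm0.0067$.
- ACT combined with Planck and BAO [19]: $n_s=0.9743\pm0.0034$ and $\alpha_s=0.0062\pm0.0052$.

## 3. Natural Inflation

The potential is $V=V_0(1+\cos\theta)$, and the field rolls towards $\theta=\pi$. We write both couplings of [16] as $F=1+b\,y(\theta)$, with $b>0$ and $y(\pi)=0$. In this way $f$ is measured in units of the Planck mass of the true vacuum.

- **Quadratic NMC:** $y=1-\theta^2/\pi^2$. This is $F=M^2+\xi\phi^2$ with $M^2=1+b$ and $\xi=-b/(\pi^2f^2)$.
- **Periodic NMC:** $y=\cos^2(\theta/2)$. This is $F=1+\lambda(1+\cos\theta)$ with $\lambda=b/2$.

A small $f$ would mean little if the canonical field still had a super-Planckian range. We therefore also follow the Einstein-frame decay constant

$$
f_{\rm eff}=\frac1\pi\int_0^\pi\sqrt K\,d\theta\ \le\ f+\frac{\sqrt{3/2}}{\pi}\ln(1+b).
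\tag{11}
$$

Let $s=\sin(\theta/2)$, $q=\cos(\theta/2)$ and $t=s/q$. Define

$$
v=-\frac{F'}F,\qquad h=\frac{y''}{y'},\qquad u=-\frac{U'}U=t-2v,\qquad \ell=\frac{u'}u,\qquad\kappa=\frac{K'}K .
$$

Here $h=1/\theta$ for the quadratic NMC and $h=\cot\theta$ for the periodic one. Since $v'=v(h+v)$,

$$
\ell=\frac{(1+t^2)/2-2v(h+v)}{t-2v},\qquad
\kappa=2(1-w)h+(2-w)v,\qquad w\equiv\frac{f^2}{FK}.
\tag{12}
$$

It is useful to factor $u=tS/F$. For the periodic NMC, $S=1-by$. For the quadratic NMC, Euler's product for the cosine gives

$$
\frac{d\ln q}{dy}=\frac1y+\sigma(y),\qquad \sigma(y)=\sum_{n\ge1}\frac1{4n(n+1)+y}\le\sigma(0)=\frac14 ,
\tag{13}
$$

and hence $S=1+b\sigma y^2/(1+\sigma y)$. As $\theta\to\pi$, $S$ increases to 1 in the periodic case and decreases to 1 in the quadratic case.

## 4. Comparison with Data: the Strong Limit

### 4.1 The spectral index

For $Q\gg1$, Eqs. (4) and (5) give

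$$
T^{4+c}\propto U^{3/2}u^2F^{(3-c)/2},\qquad QK\propto\frac{F^{(c-3)/2}T^c}{H},
$$

and the number of e-folds per unit $\theta$ is

$$
\frac{QK}u\ \propto\ W(\theta)\equiv\left[(sS)^{c-4}\,q^c\,F^{2-c}\right]^{1/(4+c)} .
\tag{14}
$$

Thus $K$ drops out of the motion of $\theta$. It remains in $Q$, and therefore in the spectrum.

Let $N$ be the number of e-folds from horizon crossing at $\theta_*$ to $\theta=\pi$, and let

$$
I(\theta)=\frac1{W(\theta)}\int_\theta^\pi W(\tilde\theta)\,d\tilde\theta .
$$

At horizon crossing $\dot\theta/H=I/N$, so that

$$
Q_*=\frac{Nu}{KI},\qquad \epsilon_H\equiv-\frac{\dot H}{H^2}=\frac{uI}{2N}.
\tag{15}
$$

Near $\theta=\pi$ one has $uI/2\to(4+c)/(4+2c)$. Inflation therefore ends less than one e-fold before the count $N$ is complete.

Logarithmic differentiation gives

$$
A\equiv\left(\ln\frac TH\right)'=\frac{4\ell+(1+c)u-(3-c)v}{2(4+c)},\qquad
B\equiv(\ln QK)'=\frac{2c\ell+(2-c)u+2(3-c)v}{4+c}.
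\tag{16}
$$

From (7) we then obtain

$$
n_s-1=\frac IN\,D,\qquad D=p\,(B-\kappa)-3A,\qquad
\alpha_s=\left(\frac IN\right)^2\left[D'-(B-\ell)D\right].
\tag{17}
$$

For $b=0$ this agrees with Eq. (3.26) of [9].

Any choice of $(f,b,\theta_*,N)$ can be normalized to the observed amplitude. Eq. (15) fixes $Q_*$, and (7) with $\Delta_R=A_s$ fixes $T/H$. The remaining quantities follow from

$$
T=\frac HT\sqrt{\frac{3\epsilon_H}{2C_\gamma}},\qquad
V_0=\frac{3H^2F^2}{1+\cos\theta_*},\qquad
\Gamma_0f^2=\frac{3HQ_*KF^{(3-c)/2}}{T^c}.
\tag{18}
$$

### 4.2 The size of the coupling

Take $b\to0$ at fixed $b/f$. Then $F,S\to1$ and $K\simeq f^2+\frac32b^2y'^2$, and (17) becomes

$$
D=\frac{a_1}t+a_2t-p\kappa,\qquad a_1=\frac{pc-3}{4+c},\qquad a_2=\frac{4p-9-3c}{2(4+c)} .
\tag{19}
$$

By (10), $a_1$ and $a_2$ are positive. Without the NMC we have $\kappa=0$, and we recover the blue leading-order tilt of [9]. With the NMC, the term $-p\kappa$ is negative wherever $K$ grows.

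The inequality of arithmetic and geometric means gives $a_1/t+a_2t\ge2\sqrt{a_1a_2}$ and $\kappa\le\sqrt{3/2}\,(b/f)|y''|$. A red tilt in (19) thus requires

$$
\frac bf>\frac{2\sqrt{a_1a_2}}{p\sqrt{3/2}\,\max|y''|}.
$$

With (9) and $c=1$ $(c=3)$, this means $|\xi|f>0.07$ $(0.20)$ for the quadratic NMC and $\lambda/f>0.15$ $(0.41)$ for the periodic one. We now show that a fixed ratio $b/f$ is also sufficient, however small $f$ is.

### 4.3 Existence of solutions

**Main result.** *Take either NMC, $c\in\{1,3\}$, and any $G$ obeying (10). Let*

$$
0<b\le\tfrac25,\qquad 0<f\le\tfrac b{10},\qquad 30\le N\le60 .
$$

*For every $\bar n\in[0.94,1]$ there are $\theta_*$, $V_0$ and $\Gamma_0$ for which Eqs. (7) and (17) give $\Delta_R=A_s$ and $n_s=\bar n$. For this solution:*

- *$Q>50$ from horizon crossing to the end of inflation;*
- *$T_*/H_*>500$ and $r<2\times10^{-6}$;*
- *$f_{\rm eff}<b/2$.*

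In particular, choosing $b=10f$ makes $f$ and $f_{\rm eff}$ arbitrarily small together.

**Proof.** We let $\theta_*$ vary over $[\theta_1,\pi)$, with $\theta_1$ given in Table 1. The entries follow from Section 3 with $b\le2/5$. Those for $M_K$ and $w$ also use $f\le b/10$, through

$$
FK\le b^2\left(0.01+\tfrac32y'^2\right),\qquad \frac{w}{1-w}\le\frac{F}{150\,y'^2}.
$$

| | Quadratic | Periodic |
|---|---|---|
| $\theta_1$ | $\pi/2$ | $\pi/4$ |
| $t,\ h$ at $\theta_1$ | $1,\ 2/\pi$ | $\sqrt2-1,\ 1$ |
| $v$ at $\theta_1$, at most | $0.098$ | $0.1055$ |
| $\ell$ at $\theta_1$, at most | $1.09$ | $1.74$ |
| $w$ at $\theta_1$, at most | $0.08$ | $0.08$ |
| $F\le F_1$ on $[\theta_1,\pi)$ | $1.3$ | $1.342$ |
| $sS\ge m$ on $[\theta_1,\pi)$ | $0.707$ | $0.252$ |
| $q\le q_1$ on $[\theta_1,\pi)$ | $0.708$ | $0.924$ |
| $FK\le M_Kb^2$ on $[\theta_1,\pi)$ | $0.62$ | $0.385$ |

*Table 1. Bounds used in the proof.*

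The bounds on $\ell$ come from (12). In the quadratic case, $\ell=1+2v(1-h-v)/(1-2v)$ at $\theta_1$. In the periodic case, $\ell=1+(t^2-2v^2)/(t-2v)$ at $\theta_1$, which increases with $v$ in the allowed range.

*Step 1: the dissipation is strong.* By (14), along the trajectory

$$
Q(\theta)=\frac{N}{\int_{\theta_*}^\pi W}\cdot\frac{\left[(sS)^{2c}q^{-4}F^{2-c}\right]^{1/(4+c)}}{FK}.
$$

We bound the integral by $(\pi-\theta_1)\max W$ and insert Table 1. This gives

$$
Q(\theta)\ge\frac{N\,m}{q_1F_1^{1/5}(\pi-\theta_1)M_K\,b^2}>\frac{0.28\,N}{b^2}>50 .
\tag{20}
$$

Hence (10) applies for every $\theta_*\in[\theta_1,\pi)$.

*Step 2: the tilt is red at $\theta_1$.* There $h>0$ and $w\le0.08$, so $\kappa\ge1.84\,h+1.92\,v$. Insert this and $u=t-2v$ into (17).

The coefficient of $v$ is then $(2p+9)/5-1.92p$ for $c=1$, and $2(p+6)/7-1.92p$ for $c=3$. Both are negative, so

$$
D\le\frac{(p-3)(2\ell+t)}5-1.84\,hp\quad(c=1),\qquad
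D\le\frac{6(p-1)\ell-(p+6)t}7-1.84\,hp\quad(c=3).
$$

With the values of Table 1, both right-hand sides decrease with $p$. We may therefore set $p=p_{\min}$.

To bound $I(\theta_1)$, note that $q$ is concave, so $q(\theta)/q(\theta_1)\ge(\pi-\theta)/(\pi-\theta_1)$. Moreover $sS$ grows by at most a factor $1/m$, and $F$ falls by at most a factor $F_1$. Integrating (14) gives

$$
I(\theta_1)\ge\frac{4+c}{4+2c}\,(\pi-\theta_1)\left(\frac{m^{4-c}}{F_1}\right)^{1/(4+c)} .
$$

The resulting bounds are:

| | Quadratic, $c=1$ | Quadratic, $c=3$ | Periodic, $c=1$ | Periodic, $c=3$ |
|---|---|---|---|---|
| $D(\theta_1)\le$ | $-3.7$ | $-3.8$ | $-6.0$ | $-4.0$ |
| $I(\theta_1)\ge$ | $1.0$ | $1.0$ | $0.80$ | $1.29$ |

In all four cases $ID\le-3.7$. Since $N\le60$, we get $n_s<0.94$ at $\theta_1$.

*Step 3: the tilt is blue near $\pi$.* Put $x=\pi-\theta\to0$. Then $xu\to2$ and $x\ell\to1$, while $v$ is bounded and $\kappa$ is bounded above. By (16), $xA\to(3+c)/(4+c)$ and $xB\to4/(4+c)$. Thus $B-\kappa$ is eventually positive, and

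$$
\liminf_{x\to0}\,xD\ge\frac{4p_{\min}-9-3c}{4+c}>0 .
$$

So $n_s>1$ for $\theta_*$ close enough to $\pi$.

*Step 4: conclusion.* At fixed $N$, both $Q_*$ and $n_s$ are continuous in $\theta_*$. By Steps 2 and 3, some $\theta_*$ gives $n_s=\bar n$. Eq. (18) then supplies $V_0$ and $\Gamma_0$.

As $\theta$ increases, $q$ and $1/s$ decrease. In the quadratic case $S\le1+by^2/4<1.06$, and in the periodic case $S$ increases. Eq. (14) therefore gives $I\le1.05(\pi-\theta)$. Since $u\le t\le2/(\pi-\theta)$, we find $\epsilon_H\le1.05/N$. The products of $I/N$ with $\ell$, $v$ and $\kappa$ are likewise $O(1/N)$, as slow roll requires.

Eq. (7) with $\Delta_R=A_s$ reads

$$
(T/H)^3=3.69\times10^5\,Q^{3/2}G .
\tag{21}
$$

With $Q>50$ and $G\ge1$, this gives $T/H>500$. Eq. (18) then gives $H<1.1\times10^{-7}$, so $r<2\times10^{-6}$. Finally, (11) gives $f_{\rm eff}<0.1b+0.39b<b/2$. ∎

The proof leaves a margin on both sides of the data. Any continuous correction to $n_s$ smaller than $0.025$ still leaves solutions for all $n_s\in[0.965,0.975]$.

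### 4.4 Benchmarks

The main result treats $N$ as given, and it does not bound the running. We now give points that also meet these two requirements.

For $Q\gg1$, radiation makes up half of the energy density when $\epsilon_H=1$, and it dominates afterwards. Entropy conservation, with $k_*=0.05\,{\rm Mpc}^{-1}$, then requires $60.5-\ln(T_{\rm end}/H_*)$ e-folds of inflation. For the points below, the scaling of $T$ in Section 4.1 gives $T_{\rm end}/T_*$ between $0.6$ and $1.3$. Including the last fraction of an e-fold counted in $N$, the requirement is

$$
N\simeq N_{\rm th}\equiv61.5-\ln(T_*/H_*),
\tag{22}
$$

to about one e-fold.

Table 2 lists four points, evaluated directly from Eqs. (11)–(22). They need not lie in the sufficient range of Section 4.3. The only non-elementary ingredients are the one-dimensional integrals $I$ and $f_{\rm eff}$, which were evaluated by hand with low-order quadrature. Point (b) uses (9), and the others use (8).

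| | (a) | (b) | (c) | (d) |
|---|---|---|---|---|
| NMC | periodic | periodic | quadratic | quadratic |
| $c$ | 3 | 1 | 1 | 3 |
| $f$ | **0.125** | **0.01** | **any $\le0.05$** | **any $\le0.05$** |
| $b$ | 0.4 | 0.012 | 1 | 1 |
| $\theta_*$ | $\pi/4$ | $\pi/4$ | $5\pi/6$ | $6\pi/7$ |
| $N$ | 47 | 42 | 49 | 42 |
| $u$ | 0.2034 | 0.4058 | 2.919 | 3.519 |
| $\ell$ | 1.734 | 1.423 | 2.337 | 2.673 |
| $K$ | 0.02832 | $1.254\times10^{-4}$ | 0.2477 | 0.2790 |
| $\kappa$ | 1.3449 | 0.4269 | 1.5767 | 1.6052 |
| $A$ | 0.5536 | 0.6494 | 1.4375 | 1.7691 |
| $B$ | 1.4576 | 0.6536 | 1.8439 | 1.7884 |
| $I$ | 1.59 | 1.38 | 0.425 | 0.319 |
| $p$ | 7.22 | 4.5 | 4.20 | 7.22 |
| $D$ | $-0.85$ | $-0.93$ | $-3.19$ | $-3.98$ |
| $D'$ | 1.23 | 0.11 | 3.3 | 7.1 |
| $Q_*$ | 210 | $9.8\times10^4$ | 1360 | 1660 |
| $T_*/H_*$ | $3.0\times10^6$ | $2.6\times10^8$ | $2.7\times10^5$ | $4.2\times10^8$ |
| $V_0$ | $2.8\times10^{-30}$ | $5.3\times10^{-38}$ | $1.9\times10^{-24}$ | $4.2\times10^{-37}$ |
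| $\Gamma_0f^2$ | $7.8\times10^{11}$ | $1.4\times10^{-7}$ | $5.0\times10^{-3}$ | $2.2\times10^{15}$ |
| $N_{\rm th}$ | 46.6 | 42.1 | 49.0 | 41.6 |
| $n_s$ | **0.971** | **0.969** | **0.972** | **0.970** |
| $\alpha_s$ | $1\times10^{-3}$ | $-7\times10^{-4}$ | $1\times10^{-4}$ | $2\times10^{-4}$ |
| $r$ | $9\times10^{-23}$ | $3\times10^{-30}$ | $5\times10^{-18}$ | $8\times10^{-31}$ |
| $f_{\rm eff}$ | **0.18** | **0.011** | 0.27 | 0.27 |

*Table 2. Strong-limit benchmarks in Planck units, all normalized to $A_s=2.1\times10^{-9}$.*

All four points lie within $2\sigma$ of both the Planck and the ACT values of $n_s$ and $\alpha_s$.

- **Periodic NMC.** Points (a) and (b) have $\lambda/f=1.6$ and $0.6$, of the same order as the thresholds of Section 4.2. Since $f_{\rm eff}$ is close to $f$, their small decay constants do not come from a field rescaling. Even in terms of $f_{\rm eff}$, they lie below the bounds of [9] by factors of about 4 and 27.

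- **Quadratic NMC.** Points (c) and (d) are evaluated at $w=0$. For $f\le0.05$ one has $w<0.008$, which changes $n_s$ by less than $10^{-3}$. Replacing (8) by (9), and readjusting $N$ through (22), changes $n_s$ by less than $0.002$.

Points (b) and (c) show that linear dissipation can match the spectrum and give enough e-folds at the same time.

## 5. Comparison with Data: the Weak Limit

For $Q\ll1$ the Einstein-frame potential must itself be flat. The quadratic NMC achieves this when $b\gg1$, that is, when $\xi$ is close to $-M^2/(\pi^2f^2)$. Near $\theta=\pi$, $F$ is then linear and $V$ is quadratic in $\pi-\theta$. This is the mechanism of the strong-coupling attractors [20], realized here with the unmodified cosine.

From (3) and (13), exactly,

$$
\frac{d\ln U}{d\ln F}=\frac2{F-1}+\frac{2\sigma F}b,\qquad
d\chi^2=\frac32\left[1+\frac{\pi^2f^2F}{6b^2(1-y)}\right](d\ln F)^2 .
\tag{23}
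$$

Take $b\ge5000$ and $F\lesssim100$, so that $y\lesssim0.02$ and $\sigma\simeq1/4$. For every $f\le5$ the bracket differs from 1 by less than $10^{-3}$, so the predictions do not depend on $f$.

To leading order in $1/F$, Eq. (5) gives $\dot F/H=-\frac43(1+F^2/4b)$. With $N$ e-folds remaining, the solution is

$$
F=2\sqrt b\,\tan\frac{\omega N}2,\qquad
\epsilon_H=\frac{3\omega^2}{4\sin^2\omega N},\qquad \omega=\frac4{3\sqrt b}.
\tag{24}
$$

The relative corrections are $O(\ln N/N)$, as in Starobinsky inflation. Since $K\propto F^{-2}$ here, Eqs. (4) and (5) give $T^{4-c}\propto F^{(c+1)/2}\epsilon_HH$. Neglecting $\dot H/H^2=O(N^{-2})$, we find

$$
\frac{\dot T}{HT}=\frac{\omega\,[\,4\cos\omega N-(c+1)\,]}{2(4-c)\sin\omega N}.
$$

It follows that $Q\propto F^{(c+1)/2}T^c$ decreases along the plateau, so the dissipation stays weak. Eq. (6) becomes $\Delta_R=H^2\mathcal F/(8\pi^2\epsilon_H)$, and

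$$
r=\frac{12\,\omega^2}{\mathcal F\sin^2\omega N}.
\tag{25}
$$

The amplitude fixes $(T/H)^4=1.2\times10^5\,Q\mathcal F$. As before, $V_0$ and $\Gamma_0$ can be chosen to give $A_s$ and any small $Q_*$. There are two cases.

- **Thermalized inflaton,** as assumed in [16]. For $Q_*=10^{-3}$ we get $T/H\simeq6.2$ and $\mathcal F\simeq2T/H\simeq12.5$. Then

$$
n_s=1-\frac{\omega\,(1+4\cos\omega N)}{3\sin\omega N}\quad(c=1),\qquad
n_s=1-\frac{2\omega}{\sin\omega N}\quad(c=3).
\tag{26}
$$

  As $b\to\infty$ these tend to $1-5/(3N)$ and $1-2/N$. For $c=1$, $N=55$ and $b=2\times10^4$, we get $n_s=0.972$ and $r=3.5\times10^{-4}$. For $c=3$, $N=55$ and $b=10^6$, we get $n_s=0.964$ and $r=3.2\times10^{-4}$. The latter point fits Planck but lies $3\sigma$ below the ACT value.

- **Non-thermalized inflaton,** $\nu=0$. For $Q_*=10^{-4}$ we get $T/H\simeq1.9$ and $\mathcal F\simeq1$. Then $n_s=1-2\omega\cot\omega N$ for both values of $c$. With $N=55$ and $b=10^4$, this gives $n_s=0.970$ and $r=4.8\times10^{-3}$.

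In all these examples $|\alpha_s|<10^{-3}$. The weak limit is therefore viable, in a region of couplings outside the one reported in [16]. It requires $\xi$ to be tuned to one part in $b$. Its canonical excursion, about $5M_P$, is also super-Planckian, unlike that of the strong limit.

## 6. The Cubic Dissipative Term

For $c=3$, the product $\Gamma K=\Gamma_0f^2T^3$ does not depend on $F$. The last equation in (5) then reads

$$
\Gamma_0f^2=4C_\gamma\,\frac TH\left(\frac H{\dot\theta}\right)^2
\tag{27}
$$

for any NMC. Warm inflation with a slowly changing angle thus needs $\Gamma_0f^2\gg1$, as Table 2 illustrates.

If the friction is due to sphalerons, the scale that suppresses the gauge coupling of the inflaton must therefore lie far below $f$. This is the hierarchy identified by Zell [21] and studied in [12]. The NMC repairs the spectral index but leaves this hierarchy in place. The linear term need not be large: point (b) has $\Gamma_0\simeq1.4\times10^{-3}$.

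## 7. Summary and Conclusion

We have analyzed warm NI with a quadratic or periodic NMC and a friction defined in the Jordan frame. In the strong limit, the kinetic function induced by the NMC cancels from the motion of $\theta$ but survives in $Q$. Its growth reddens the spectrum.

We proved that the observed $A_s$ and $n_s$ are then reached for both couplings and both dissipative terms, with 30 to 60 e-folds and arbitrarily small $f$. The bounds $f\gtrsim0.3M_P$ and $f\gtrsim0.8M_P$ of [9] are thereby removed, and so is the shortage of e-folds found in [16]. The quadratic NMC also makes the weak limit viable for every $f\le5M_P$.

The results have the following limitations.

- Like those of [9,16], they rest on the leading-order spectrum (6), with $G$ taken from the literature. Higher-order slow-roll terms are enhanced by $p$ and by $\ln Q$. They can shift the benchmarks, and at extremely large $Q$ they may exceed the margin of Section 4.3.
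- The temperature falls as $b$ decreases. Eq. (22) and nucleosynthesis therefore limit how small $f_{\rm eff}$ can be in a complete cosmology. They do not limit $f$, as points (c) and (d) show.
- We have not computed the bispectrum. For cubic friction, Ref. [22] finds $|f_{\rm NL}|<50$ up to $\Gamma/H=10^3$. That range includes point (a), but the other strong-limit points need a separate study.
- The friction is phenomenological, and we have not constructed a microscopic model for it.

## References

[1] K. Freese, J. A. Frieman and A. V. Olinto, Phys. Rev. Lett. 65, 3233 (1990).

[2] Planck Collaboration, arXiv:1807.06211.

[3] BICEP/Keck Collaboration, arXiv:2110.00483.

[4] A. Berera and L.-Z. Fang, Phys. Rev. Lett. 74, 1912 (1995); A. Berera, Phys. Rev. Lett. 75, 3218 (1995).

[5] H. Mishra, S. Mohanty and A. Nautiyal, arXiv:1106.3039; L. Visinelli, arXiv:1107.3523.

[6] M. Bastero-Gil, A. Berera, R. O. Ramos and J. G. Rosa, arXiv:1604.08838.

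[7] K. V. Berghaus, P. W. Graham and D. E. Kaplan, arXiv:1910.07525.

[8] C. Graham and I. G. Moss, arXiv:0905.3500.

[9] G. Montefalcone, V. Aragam, L. Visinelli and K. Freese, arXiv:2212.04482.

[10] A. Ghoshal and A. Strumia, arXiv:2611.27986.

[11] *Embedding Warm Natural Inflation in $f(\phi)T$ gravity*, arXiv:2408.00595.

[12] M. Bastero-Gil, P. García Osorio and A. Torres Manso, arXiv:2603.12856.

[13] R. Z. Ferreira, A. Notari and G. Simeon, arXiv:1806.05511.

[14] G. Simeon, arXiv:2002.07625.

[15] M. Curia, L. Delle Rose, A. M. De Vito and A. Racioppi, arXiv:2612.37125.

[16] M. AlHallak, K. K. Al Said, N. Chamoun and M. Sayem El-Daher, arXiv:2211.07775.

[17] A. Casado-Turrión, P. B. Ferraz, M. Karčiauskas and J. J. Terente Díaz, arXiv:2608.20293.

[18] R. O. Ramos and L. A. da Silva, arXiv:1302.3544.

[19] ACT Collaboration, arXiv:2503.14452 and arXiv:2503.14454.

[20] R. Kallosh, A. Linde and D. Roest, arXiv:1310.3950; G. F. Giudice and H. M. Lee, arXiv:1402.2129; B. J. Broy, D. Coone and D. Roest, arXiv:1604.05326.

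[21] S. Zell, arXiv:2408.07746.

[22] M. Mirbabayi and A. Gruzinov, arXiv:2205.13227.
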